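\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sha}{\mathrm{III}_p}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\im}{Im}

\title{\bf Class Polynomials and Tate-Shafarevich Groups
of Elliptic Curves Modulo Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider an elliptic curve $\E/\Q$ without complex multiplication.
Under the Generalized Riemann Hypothesis, A.~C.~Cojocaru and W.~Duke
counted asymptotically the primes $p\le x$ at which the reduced curve
has trivial Tate-Shafarevich group, and I.~E.~Shparlinski lowered
their error term to $x^{39/40+o(1)}$. We give a short proof which
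needs no square sieve, no character sums and no open image theorem.
It also yields the smaller error term $x^{3/4+o(1)}$.
\end{abstract}

\section{Introduction}

Throughout, $\E/\Q$ is an elliptic curve of conductor $N$ without
complex multiplication. Implied constants, and the functions $o(1)$,
are allowed to depend on $\E$. Given a prime $p\nmid N$, write $\E_p$
for the reduced curve over $\F_p$, and $\Sha$ for the
{\it Tate-Shafarevich group\/} of $\E_p$ regarded as a constant curve
over its own function field. We compare
$$
\pi_{TS}(x)=\#\{p\le x \mid p\nmid N,\ \#\Sha=1\}
$$
with the prime counting function $\pi(x)$.

The {\it Generalized Riemann Hypothesis\/} (GRH) for Dedekind zeta
functions implies that
\begin{equation}
\label{eq:asymp}
\pi_{TS}(x)=\alpha\pi(x)+R(x),
\end{equation}
with a constant $\alpha=\alpha(\E)$ and
$R(x)=O(x^{53/54+o(1)})$. This is due to Cojocaru and
Duke~\cite[Proposition~5.3]{CojDuke}. The exponent was brought down to
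$41/42$ by Cojocaru and David~\cite{CojDav}, and then
Shparlinski~\cite{Shp} proved that
\begin{equation}
\label{eq:Shp}
R(x)=O(x^{39/40+o(1)}).
\end{equation}

The difficulty in all three papers is to show that $\Sha$ is rarely
large. They do this by applying the square sieve~\cite{HB1} to the
discriminant of the Frobenius endomorphism. The resulting character
sums are estimated by means of the Chebotarev theorem, Serre's open
image theorem~\cite{Ser1} and a count of matrices, and~\eqref{eq:Shp}
requires in addition Heath-Brown's mean value theorem for real
characters~\cite{HB2}. The later work of Cojocaru and
Fitzpatrick~\cite{CojFitz} follows the same route.

We keep the inclusion-exclusion of~\cite{CojDuke} but treat large
$\Sha$ differently. If $\Sha$ is large, then the endomorphism
{\it ring\/} of $\E_p$ has a small discriminant, whereas the square
sieve only uses the same fact about its field of fractions. The
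stronger information forces $p$ to divide one explicit nonzero integer,
a product of values of class polynomials, and it is enough to bound the
size of this integer. The same bound also supplies all that we need to
know about the degrees of division fields, so the open image theorem
drops out too. We thus obtain~\eqref{eq:Shp} in a stronger form.

\begin{theorem}
\label{thm:main}
Let $\E/\Q$ be an elliptic curve without complex multiplication.
Under the GRH, the remainder in~\eqref{eq:asymp} satisfies
$$
R(x)=O(x^{3/4+o(1)}).
$$
\end{theorem}

Counting exceptional primes as divisors of a single integer is familiar
from Hooley's work~\cite{Hoo} on Artin's conjecture. The integer used
here is the one with which Elkies and Murty bounded the number of
supersingular primes, see~\cite{Elk}. Our Lemma~\ref{lem:disc} is in
substance their argument, and we prove it in full. Similar estimates
for class polynomials are given by Schoof~\cite[Proposition~2.3]{Sch},
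who bounds the discriminant of an individual endomorphism ring from
below, and by Fouvry and Murty~\cite[Lemma~5]{FoMu}. Recently
Wang~\cite[Theorem~1.2]{Wang} has adapted the idea to orders of small
conductor in a given quadratic field. What appears to be new is its
application to $\pi_{TS}(x)$, together with its use in
Lemma~\ref{lem:degrees} in place of the open image theorem.

\section{Endomorphism Rings and Division Fields}

For $p\nmid N$, let $\varphi_p$ be the Frobenius endomorphism of $\E_p$
and let $a_p$ be its trace. The ring $\cO_p$ of endomorphisms of $\E_p$
defined over $\F_p$ is an order in the imaginary quadratic field
$\Q(\varphi_p)$, also when $\E_p$ is supersingular,
see~\cite[Chapter~4]{Wat}. Let $\Delta_p$ be its discriminant and let
$b_p=[\cO_p:\Z[\varphi_p]]$. Then
\begin{equation}
\label{eq:bp}
b_p^2|\Delta_p|=4p-a_p^2\le 4p .
\end{equation}
As in all earlier work, the group $\Sha$ enters only through the
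identity
\begin{equation}
\label{eq:Sha}
\#\Sha=b_p^2,
\end{equation}
a case of Milne's formula~\cite{Mil} for constant abelian varieties,
see~\cite[Section~2]{CojDuke}.\footnote{The arXiv version
of~\cite{Shp} recalls this identity in terms of the largest square
dividing $4p-a_p^2$. In general $b_p$ is not determined by $p$ and
$a_p$, but the estimates of that paper need only
$b_p^2\mid 4p-a_p^2$ and are unaffected.}
Accordingly, we put
$$
\pi_n(x)=\#\{p\le x\mid p\nmid N,\ b_p\equiv 0 \pmod n\}.
$$

We use the effective Chebotarev theorem of Lagarias and
Odlyzko~\cite{LO} in the following form,
see~\cite[Th\'eor\`eme~4 and Proposition~6]{Ser2}. Let $L/\Q$ be a Galois
extension of degree $d$, unramified at the primes not dividing a
positive integer $m$. Under the GRH, for $x\ge2$ the number of primes
$p\le x$ which split completely in $L$ is
\begin{equation}
\label{eq:Cheb}
\frac{\li x}{d}+O\left(x^{1/2}\log(dmx)\right),
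\end{equation}
with an absolute implied constant. By the case $L=\Q$, we may replace
$\li x$ with $\pi(x)$ here.

Let $J_n$ be the subfield of the division field $\Q(\E[n])$ fixed by
the automorphisms which act on $\E[n]$ as scalars. It is Galois over
$\Q$, of degree $d_n\le n^4$. The next statement is
from~\cite{CojDuke}, and we include its proof for completeness.

\begin{lemma}
\label{lem:pin}
Under the GRH, for all $n\ge1$ and $x\ge2$,
$$
\pi_n(x)=\frac{\pi(x)}{d_n}+O\left(x^{1/2}\log(nx)\right).
$$
\end{lemma}

\begin{proof}
Let $p\nmid nN$. In the infinite cyclic group $\cO_p/\Z$, the class of
$\varphi_p$ generates the subgroup of index $b_p$. Hence $n\mid b_p$ if
and only if $\varphi_p-k\in n\cO_p$ for some $k\in\Z$. Multiplication
by $n$ is separable, so an element of $\cO_p$ lies in $n\cO_p$ exactly
when it annihilates $\E_p[n]$, see~\cite[Corollary~III.4.11]{Sil} (the
quotient by $n$ commutes with $\varphi_p$ and so is defined over
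$\F_p$). Thus $n\mid b_p$ if and only if $\varphi_p$ acts on $\E_p[n]$
as a scalar.

Furthermore, $p$ is unramified in $\Q(\E[n])$, and reduction identifies
the action of a Frobenius automorphism on $\E[n]$ with that of
$\varphi_p$ on $\E_p[n]$, see~\cite[Sections~VII.3 and~VII.4]{Sil}.
Therefore $n\mid b_p$ if and only if $p$ splits completely in $J_n$.
Now apply~\eqref{eq:Cheb} with $L=J_n$ and $m=nN$. The $O(\log(2n))$
primes dividing $nN$ are absorbed by the error term.
\end{proof}

We also need two classical facts on complex multiplication. First, for
a negative integer $\Delta\equiv0,1\pmod4$, the {\it class polynomial\/}
is
$$
H_\Delta(X)=\prod_{(a,b,c)}\bigl(X-j(\tau_{a,b,c})\bigr),
\qquad
\tau_{a,b,c}=\frac{-b+i\sqrt{4ac-b^2}}{2a},
$$
where $j$ is the modular invariant and $(a,b,c)$ runs through the
reduced primitive positive definite binary quadratic forms with
$b^2-4ac=\Delta$. In particular, $|b|\le a\le c$. This polynomial has
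integer coefficients, and its roots are the $j$-invariants of the
complex elliptic curves whose endomorphism ring is the order of
discriminant $\Delta$, see~\cite[Section~13]{Cox}.

The second fact is the {\it Deuring lifting theorem},
see~\cite[Chapter~13, Theorem~14]{Lang}.

\begin{lemma}
\label{lem:Deuring}
Let $\vartheta_0\notin\Z$ be an endomorphism of an elliptic curve
$\A_0$ over $\overline{\F}_p$. Then there are an elliptic curve $\A$
over a number field, an endomorphism $\vartheta$ of $\A$, and a prime
of good reduction above $p$ at which the reduction of $(\A,\vartheta)$
is isomorphic to $(\A_0,\vartheta_0)$ over $\overline{\F}_p$.
\end{lemma}

\section{Small Discriminants and Large Divisors of $b_p$}

We begin with an unconditional bound for
$$
T(v)=\#\{p \mid p\nmid N,\ |\Delta_p|\le v\},
$$
where the size of $p$ is not restricted. Note that $T(v)=0$ for $v<3$.

\begin{lemma}
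\label{lem:disc}
For all $v\ge3$,
$$
T(v)\ll v^{3/2}\log v .
$$
\end{lemma}

\begin{proof}
Write the $j$-invariant of $\E$ as $r/s$ in lowest terms and consider
the integer
$$
Q=\prod_{\substack{-v\le\Delta<0\\ \Delta\equiv0,1 \bmod 4}}
s^{\deg H_\Delta}H_\Delta(r/s)
=\prod_{(a,b,c)}\bigl(r-s\,j(\tau_{a,b,c})\bigr),
$$
the last product being over the reduced primitive forms with
$0<4ac-b^2\le v$. Since $\E$ has no complex multiplication, $Q\ne0$.

Let $p$ be counted by $T(v)$. Write $\cO_p=\Z[\vartheta_0]$ and lift
$(\E_p,\vartheta_0)$ to $(\A,\vartheta)$ by Lemma~\ref{lem:Deuring}.
Reduction is injective on endomorphisms, so
$\Z[\vartheta]\cong\cO_p$. The endomorphism ring of $\A$ contains
$\Z[\vartheta]$, and is therefore an imaginary quadratic order of some
discriminant $\Delta$ with $|\Delta|\le|\Delta_p|\le v$. Reducing the
equation $H_\Delta(j(\A))=0$ gives $H_\Delta(j(\E_p))=0$. As $\E$ has
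good reduction at $p$, we have $p\nmid s$ and $j(\E_p)=r/s$ in $\F_p$.
Hence $p\mid Q$, and consequently
\begin{equation}
\label{eq:TQ}
2^{T(v)}\le|Q| .
\end{equation}

Every form occurring in $Q$ has $|b|\le a\le c$, and so
$$
3a^2\le 3ac\le 4ac-b^2\le v .
$$
Thus $a\le v^{1/2}$. For a given $a$ there are at most $3a$ choices of
$b$ and at most $v/(3a)$ choices of $c$, hence at most $v$ forms. The
same inequalities show that
$$
\sqrt3/2\le\im\tau_{a,b,c}\le v^{1/2}/(2a).
$$
By the Fourier expansion, $j(\tau)=e^{-2\pi i\tau}+O(1)$ for
$\im\tau\ge\sqrt3/2$. Therefore
$\log|r-s\,j(\tau_{a,b,c})|\le Cv^{1/2}/a$ with some $C>0$ depending
only on $r$ and $s$. Summing over the forms, we get
$$
\log|Q|\le Cv^{3/2}\sum_{a\le v^{1/2}}\frac1a\ll v^{3/2}\log v,
$$
and the lemma follows from~\eqref{eq:TQ}.
\end{proof}

We now turn to the sum
$$
D(x,y)=\sum_{n>y}\pi_n(x),
$$
for which~\cite{Shp} has the bound $x^{13/7+o(1)}y^{-13/7}$ under the
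GRH.

\begin{lemma}
\label{lem:D}
Unconditionally, as $x\to\infty$, uniformly over $y\ge1$,
$$
D(x,y)\le x^{3/2+o(1)}y^{-3}.
$$
\end{lemma}

\begin{proof}
A prime $p\le x$ which contributes to $D(x,y)$ has $b_p>y$, and so
$|\Delta_p|\le4x/y^2$ by~\eqref{eq:bp}. It contributes at most once for
each divisor of $b_p$, and $b_p\le2x^{1/2}$ has at most $x^{o(1)}$
divisors. Hence $D(x,y)\le x^{o(1)}T(4x/y^2)$, and
Lemma~\ref{lem:disc} applies.
\end{proof}

If the degrees $d_n$ were often small, Lemma~\ref{lem:pin} would
produce more primes than Lemma~\ref{lem:D} permits. This gives our last
estimate.

\begin{lemma}
\label{lem:degrees}
Under the GRH, the series $\sum 1/d_n$ converges and, as $y\to\infty$,
$$
\sum_{n>y}\frac1{d_n}\le y^{-1+o(1)} .
$$
\end{lemma}

\begin{proof}
For $z\ge2$, take $x=z^4$ in Lemma~\ref{lem:pin} and sum over
$z<n\le2z$. By Lemma~\ref{lem:D},
$$
\pi(z^4)\sum_{z<n\le2z}\frac1{d_n}
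\le D(z^4,z)+O(z^3\log z)\le z^{3+o(1)} .
$$
Since $\pi(z^4)\gg z^4/\log z$, the sum on the left is at most
$z^{-1+o(1)}$. Now add these bounds for $z=y,2y,4y,\ldots$\,.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $\mu$ be the M\"obius function. By Lemma~\ref{lem:degrees}, the
series
$$
\alpha=\sum_{n=1}^\infty\frac{\mu(n)}{d_n}
$$
converges absolutely. Put $y=x^{1/4}$. From~\eqref{eq:Sha} we have
$$
\pi_{TS}(x)=\sum_{\substack{p\le x\\ p\nmid N}}\ \sum_{n\mid b_p}\mu(n)
=\sum_{n\le y}\mu(n)\pi_n(x)+O\bigl(D(x,y)\bigr).
$$
Inserting Lemma~\ref{lem:pin} and completing the series, we obtain
$$
\pi_{TS}(x)-\alpha\pi(x)\ll
yx^{1/2}\log x+D(x,y)+x\sum_{n>y}\frac1{d_n}.
$$
The first term is $x^{3/4}\log x$. The second and third are at most
$x^{3/4+o(1)}$, by Lemmas~\ref{lem:D} and~\ref{lem:degrees}
respectively. In particular $\alpha$ is the limit of
$\pi_{TS}(x)/\pi(x)$, so it is the constant in~\eqref{eq:asymp}, and the
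theorem is proved. \qed

\section{Remarks}

The GRH is used only through Lemma~\ref{lem:pin}, that is, only for the
fields $J_n$. The absence of complex multiplication is used only to
ensure that $Q\ne0$.

By~\eqref{eq:bp}, \eqref{eq:Sha} and Lemma~\ref{lem:disc}, for $x\ge2$
and $w\ge1$ there are $O((x/w)^{3/2}\log x)$ primes $p\le x$ with
$\#\Sha>w$. So for any fixed $\varepsilon>0$ we have, unconditionally,
$\#\Sha\le x^{1/3+\varepsilon}$ apart from $o(\pi(x))$ primes $p\le x$.
The corresponding statement in~\cite{Shp} has $12/13$ in place of $1/3$
and assumes the GRH.

Finally, \cite{Shp} also contains a second result, on the average
number of primes with a given Frobenius field $\Q(\varphi_p)$. Our
argument does not address that question, because a field of small
discriminant contains orders of arbitrarily large discriminant.

\begin{thebibliography}{99}

\bibitem{CojDav} A.~C.~Cojocaru and C.~David,
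`Frobenius fields for elliptic curves',
{\it Amer. J. Math.}, {\bf 130} (2008), 1535--1560.

\bibitem{CojDuke} A.~C.~Cojocaru and W.~Duke,
`Reductions of an elliptic curve and their Tate-Shafarevich groups',
{\it Math. Ann.}, {\bf 329} (2004), 513--534.

\bibitem{CojFitz} A.~C.~Cojocaru and M.~Fitzpatrick,
`The absolute discriminant of the endomorphism ring of most reductions
of a non-CM elliptic curve is close to maximal',
arXiv:2003.01253, 2020.

\bibitem{Cox} D.~A.~Cox,
{\it Primes of the form $x^2+ny^2$}, Wiley, New York, 1989.

\bibitem{Elk} N.~D.~Elkies,
`Distribution of supersingular primes',
{\it Ast\'erisque}, {\bf 198--200} (1991), 127--132.

\bibitem{FoMu} \'E.~Fouvry and M.~R.~Murty,
`On the distribution of supersingular primes',
{\it Canad. J. Math.}, {\bf 48} (1996), 81--104.

\bibitem{HB1} D.~R.~Heath-Brown,
`The square sieve and consecutive square-free numbers',
{\it Math. Ann.}, {\bf 266} (1984), 251--259.

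\bibitem{HB2} D.~R.~Heath-Brown,
`A mean value estimate for real character sums',
{\it Acta Arith.}, {\bf 72} (1995), 235--275.

\bibitem{Hoo} C.~Hooley,
`On Artin's conjecture',
{\it J. Reine Angew. Math.}, {\bf 225} (1967), 209--220.

\bibitem{LO} J.~C.~Lagarias and A.~M.~Odlyzko,
`Effective versions of the Chebotarev density theorem',
{\it Algebraic number fields}, Academic Press, London, 1977, 409--464.

\bibitem{Lang} S.~Lang,
{\it Elliptic functions}, 2nd ed., Springer, New York, 1987.

\bibitem{Mil} J.~S.~Milne,
`The Tate-\v{S}afarevi\v{c} group of a constant abelian variety',
{\it Invent. Math.}, {\bf 6} (1968), 91--105.

\bibitem{Sch} R.~Schoof,
`The exponents of the groups of points on the reductions of an elliptic
curve', {\it Arithmetic algebraic geometry (Texel, 1989)},
Progr. Math., vol.~89, Birkh\"auser, Boston, 1991, 325--335.

\bibitem{Ser1} J.-P.~Serre,
`Propri\'et\'es galoisiennes des points d'ordre fini des courbes
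elliptiques', {\it Invent. Math.}, {\bf 15} (1972), 259--331.

\bibitem{Ser2} J.-P.~Serre,
`Quelques applications du th\'eor\`eme de densit\'e de Chebotarev',
{\it Publ. Math. IH\'ES}, {\bf 54} (1981), 123--201.

\bibitem{Shp} I.~E.~Shparlinski,
`Tate-Shafarevich groups and Frobenius fields of reductions of elliptic
curves', {\it Quart. J. Math.}, {\bf 61} (2010), 255--263;
arXiv:0707.2976.

\bibitem{Sil} J.~H.~Silverman,
{\it The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.

\bibitem{Wang} T.~Wang,
`Prescribed complex multiplication in reductions of elliptic curves',
arXiv:2608.17639, 2026.

\bibitem{Wat} W.~C.~Waterhouse,
`Abelian varieties over finite fields',
{\it Ann. Sci. \'Ecole Norm. Sup.} (4), {\bf 2} (1969), 521--560.

\end{thebibliography}

\end{document}
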